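\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\def \bA{{\mathbb A}}
\def \bD{{\mathbb D}}
\def \bQ{{\mathbb Q}}
\def \bZ{{\mathbb Z}}
\def \bW{{\mathbf W}}
\def \cL{{\mathcal L}}
\def \cO{{\mathcal O}}
\def \cT{{\mathcal T}}
\def \cZ{{\mathcal Z}}
\def \fm{{\mathfrak m}}
\def \fp{{\mathfrak p}}
\def \fq{{\mathfrak q}}
\def \ra{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\IC}{IC}
\newcommand{\perf}{{\rm perf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finite dimensional models of $p$-adic arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

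\begin{abstract}
By a theorem of Grinberg, Kazhdan, and Drinfeld the singularities of an arc space at its non-degenerate points are finite dimensional. We show that this fails over the Witt vectors, even up to universal homeomorphism; the quadric cone is a counterexample. However, for schemes with smooth generic fiber, finite dimensional models exist Nisnevich locally, up to Frobenius and up to a factor $\bA^{\infty}$. This is a mixed characteristic version of Drinfeld's theorem on loop spaces, and it yields an intersection cohomology function on $p$-adic points.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $k$ be a perfect field of characteristic $p$, and set $R=W(k)$, $K=R[1/p]$. To any affine scheme $X$ of finite type over $R$ Greenberg \cite{Gr} attached an affine $k$-scheme $\cL X$, usually not of finite type, with
$$\cL X(B)=X(W(B))$$
for all $k$-algebras $B$. We call $\cL X$ the {\it arc scheme} of $X$, and we call the elements of $\cL X(k)=X(R)$ {\it arcs}. (The arc scheme is also the special fiber of the $p$-jet space of infinite order; cf. \cite{BPS}.) An arc is {\it non-degenerate} if its generic point lies in the smooth locus of $X_K$.

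In equal characteristic, with $B[[t]]$ in place of $W(B)$, two theorems reduce the local study of arcs to finite dimensional geometry. The first is due to Grinberg--Kazhdan \cite{GK} and Drinfeld \cite{Dr1}; cf. also \cite{BoS}. It says that the formal neighborhood of a non-degenerate arc, on a variety of positive dimension, is a product $\widehat{Y}_y\times \bD^{\infty}$, where $Y$ is of finite type and $\bD$ is the formal disc. Bouthier, Ng\^o, and Sakellaridis \cite{BNS} used the intersection complex of $Y$ to define the ``basic function" of a singular variety, and they related this function to local $L$-factors. The second theorem is due to Drinfeld \cite[Theorem 6.3]{Dr2}. It says that the bounded parts of the loop space of a smooth affine variety over $k((t))$ are, Nisnevich locally, products of schemes of finite type with affine spaces.

Both proofs use the $B$-module structure of $B[[t]]$, which $W(B)$ does not have. So one is led to ask whether the two theorems hold over $W(k)$. A positive answer for the first would carry the definition in \cite{BNS} over to $p$-adic fields. The cases of the affine Grassmannian \cite{Zhu, BS} and of affine Springer theory \cite{NV} suggest that both should hold once Frobenius is inverted. We know of no earlier answer. We will show that the first theorem is false over $W(k)$, even with Frobenius inverted, and that a stable form of the second is true.

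We need some terminology; the details are in Section \ref{review}. Assume for the moment that $k$ is algebraically closed. We say that an arc $\gamma$ has a {\it finite dimensional model} if
\begin{equation}
\label{model}
\widehat{\cL X}_{\gamma}\times \bD^{\infty}\simeq \widehat{Y}_y\times \bD^{\infty}
\end{equation}
for some $k$-scheme $Y$ of finite type. We say that $\gamma$ has a {\it topological model} if the two sides of (\ref{model}) can be joined by a chain of universal homeomorphisms. The second notion ignores nilpotents and purely inseparable maps. The following is contained in Theorem \ref{literal}:

\begin{theorem}
\label{i1}
A non-degenerate arc has a finite dimensional model if and only if $X$ is smooth over $R$ at the closed point of the arc.
\end{theorem}

For $X=\mu_{p^{\nu}}$ and $p$ odd this failure can be read off from a computation of Buium \cite{Bu}, who found that $\cO(\cL X)$ is a polynomial ring in infinitely many variables modulo the $p^{\nu}$-th powers of all the variables. In that example Frobenius removes the difficulty. Our main result is that in general it does not. The following is a case of Theorem \ref{cone}:

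\begin{theorem}
\label{i2}
Let $X\subset \bA^4_R$ be the cone $x_1x_2=x_3x_4$. Then the non-degenerate arc $(p,p,p,p)$ has no topological model.
\end{theorem}

This should be compared with the arc $(t,t,t,t)$ of the same cone over $k[[t]]$, whose model is a pair of crossing lines \cite{Dr1}. The next result shows that a counterexample must have a singular generic fiber. Here $k$ is any perfect field, $\bA^{\infty}=\Spec k[z_0,z_1,...]$, and an {\it isogeny} is an isomorphism up to a fixed power of Frobenius; cf. Theorem \ref{smooth}.

\begin{theorem}
\label{i3}
Assume $X_K$ is smooth. Then every point of $\cL X$ has an affine Nisnevich neighborhood $U$ such that $U\times \bA^{\infty}$ is isogenous to $Y\times \bA^{\infty}$ for some affine $k$-scheme $Y$ of finite type.
\end{theorem}

For $k$ finite we deduce that the intersection complexes of the schemes $Y$ define a canonical locally constant function on $X(R)$; cf. Theorem \ref{ic}.

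\begin{remark}
Theorem \ref{i2} shows that the definition of the basic function in \cite{BNS} cannot be transferred to $p$-adic fields, even for toric varieties. It does not exclude another definition, based for instance on completed perfections or on diamonds, and we do not construct one when $X_K$ is singular. Note also that Theorem \ref{i3} has a factor $\bA^{\infty}$ next to $U$ which is absent in Drinfeld's theorem. This factor plays no role for the intersection complex.
\end{remark}

We close this Introduction with an outline of the proofs. After fixing definitions we set up, in Section \ref{filt}, two ways of measuring the size of a Witt vector. The first controls the higher coordinates of a product, and it gives Theorem \ref{i1} in Section \ref{secsing}. The second controls divisibility by a deformation of $p$. In Section \ref{seccone} we use it to show that the arcs near $(p,p,p,p)$ form two branches whose intersection is not Zariski closed in Noetherian families. This cannot happen if there is a model of finite type. In Section \ref{secsmooth} we prove Theorem \ref{i3} by Newton's method, after trivializing the conormal bundle with the help of results on $K$-theory from \cite{AMM} and \cite{Dr2}. The last section treats the intersection complex.

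\section{Witt vectors, arcs, and models \cite{Gr, Dr1}}
\label{review}

All rings are commutative and unital, and $X$ is always affine of finite type over $R$. For a $k$-algebra $B$ we write the elements of $W(B)$ as $z=(z_0,z_1,...)=\sum V^n[z_n]$. For an ideal $\mathfrak a\subset B$ we let $W(\mathfrak a)$ be the kernel of $W(B)\ra W(B/\mathfrak a)$. We have
\begin{equation}
\label{witt}
pz=(0,z_0^p,z_1^p,...),\ \ \ \ V^i[a]\cdot V^j[b]=V^{i+j}[a^{p^j}b^{p^i}].
\end{equation}
Give the $i$-th coordinate of a Witt vector the weight $p^i$. Then the $n$-th coordinate of $y+z$ is isobaric of weight $p^n$, and the $n$-th coordinate of $yz$ is isobaric of weight $p^n$ in each of $y$ and $z$. If $C$ is a perfect ring then each $\eta\in W(C)$ is uniquely a sum $\sum [c_i]p^i$; we call the $c_i$ the {\it digits} of $\eta$. The scheme $\cL X$ is the projective limit of the affine schemes of finite type $\cL_nX$ defined by $\cL_nX(B)=X(W_n(B))$.

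Next we define isogenies. Let $B^{[m]}$ be the ring $B$ viewed as a $B$-algebra via the $m$-th power of Frobenius, so that $B_{\perf}=\varinjlim B^{[m]}$. For an affine $k$-scheme $Z$ set
$$Z^{\flat}(B)=\varinjlim_m Z(B^{[m]}).$$
This construction commutes with fiber products, and $Z^{\flat}(B)=Z(B_{\perf})$ if $Z$ is of finite type. An {\it isogeny} between $Z$ and $Z'$ is an isomorphism of functors $Z^{\flat}\simeq (Z')^{\flat}$. It induces an isomorphism between the perfections of $Z$ and $Z'$. Consider the $R$-algebra
$$\bW(B)=\varinjlim_m W(B^{[m]}).$$
Then $\bW=(\bA^{\infty})^{\flat}$ as a functor to sets, and $(\cL X)^{\flat}(B)=X(\bW(B))$.

\begin{lemma}
\label{bounded}
\

1) $\bW(B)$ is $p$-torsion free and $\bW(B)/p^n=W_n(B_{\perf})$.

2) The pair $(\bW(B),p\bW(B))$ is henselian.
\end{lemma}

{\it Proof}. The transition maps in the limit are given by the Frobenius $F$ of $W(B)$. By (\ref{witt}), $pz=0$ implies $Fz=0$. Also $p^nW(B)\subset V^nW(B)$ and $F^nV^n=p^n$. This gives assertion 1. The kernels of the surjections $W_n(B)\ra B$ are nilpotent, so the pair $(W(B),VW(B))$ is henselian. Assertion 2 follows by taking the inductive limit.
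\qed

\bigskip

Whenever we discuss formal neighborhoods we assume that $k$ is algebraically closed. A {\it test ring} is a complete Noetherian local $k$-algebra $(A,\fm_A)$ with residue field $k$, and a {\it test domain} is a test ring which is a domain. For $z\in Z(k)$ let $\widehat{Z}_z(A)$ be the set of $k$-morphisms $\Spec A\ra Z$ sending the closed point to $z$. Thus
$$\bD^{\infty}(A)=\fm_A^{\mathbb N},\ \ \ \
\widehat{\cL X}_{\gamma}(A)=\{x\in X(W(A));\ x\equiv \gamma \text{ mod } W(\fm_A)\}.$$
By a finite dimensional model of $\gamma$ we mean an isomorphism (\ref{model}) of functors on test rings, with $Y$ of finite type over $k$. A model in the sense of \cite{Dr1, BNS} gives such an isomorphism: restrict to Artin rings, pass to the limit, and multiply by $\bD^{\infty}$.

\begin{definition}
A morphism $\Phi:\cZ\ra \cZ'$ of functors on test domains is a {\it universal homeomorphism} if, for each test domain $A$, the map $\cZ(A)\ra \cZ'(A)$ is injective and each element of $\cZ'(A)$ comes from $\cZ(A')$ for some finite extension of domains $A\subset A'$. An arc has a {\it topological model} if, for some $Y$ of finite type, the two sides of (\ref{model}) are joined by a finite chain of universal homeomorphisms, going in either direction.
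\end{definition}

For instance a finite universal homeomorphism of schemes induces a universal homeomorphism of formal neighborhoods. Another example is the inclusion of $\widehat{Z}_z$ into the functor $A\mapsto \bigcup_m\widehat{Z}_z(A^{1/p^m})$; here we use that $A^{1/p^m}$ is finite over $A$. It follows that isogenous pointed schemes have formal neighborhoods joined by a chain of universal homeomorphisms.

\section{Filtrations on Witt vectors}
\label{filt}

In this section $k$ is algebraically closed. We write $\ord$ for the $\epsilon$-adic valuation on $k[[\epsilon]]$ and on its perfection. Consider first the set
$$J=\{z\in W(k[[\epsilon]]);\ \ord z_n\geq p^{n/2} \text{ for all } n\geq 0\}.$$

\begin{lemma}
\label{growth}
\

1) $J$ is an ideal.

2) If $y,z\in W(\epsilon k[[\epsilon]])$ then $yz\in J$.

3) If $p^cz\in J$ then $\ord z_n\geq 2$ for all $n>c$.
\end{lemma}

{\it Proof}. For $z\in J$ and $i\leq n$ we have $\ord z_i\geq p^i\cdot p^{-n/2}$. So a monomial of weight $p^n$ in the coordinates of elements of $J$ has order at least $p^{n/2}$. This proves assertion 1. By (\ref{witt}) the products $V^i[y_i]\cdot V^j[z_j]$ lie in $J$, because $p^i+p^j\geq p^{(i+j)/2}$. Modulo the image of any $V^n$ the product $yz$ is a finite sum of these, which proves assertion 2. For assertion 3 note that the coordinate of $p^cz$ of index $n+c$ is $z_n^{p^c}$. Hence $\ord z_n\geq p^{(n-c)/2}>1$.
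\qed

\bigskip

Now let $C$ be a perfect $k$-algebra and fix an element
$$\xi=[a]+pu\in W(C),\ \ \ a\in C,\ \ u\in W(C)^{\times}.$$
We will compare divisibility by $\xi$ with the filtration of $W(C)$ by the ideals $[a]^nW(C)$. We use the division algorithm familiar from the theory of the ring $A_{\rm inf}$; cf. \cite{FF, Ked}. For $\eta=[\eta_0]+p\eta'\in W(C)$ set
\begin{equation}
\label{T}
T(\eta)=[\eta_0]-[a]u^{-1}\eta'=\eta-\xi u^{-1}\eta'.
\end{equation}
The map $T$ is compatible with homomorphisms of perfect rings.

\begin{lemma}
\label{division}
\

1) $T(\eta)\equiv \eta$ mod $\xi$, and $T([b]\eta)=[b]T(\eta)$ for $b\in C$.

2) If $\eta\in \xi W(C)$ then $T^n(\eta)\in [a]^n\xi W(C)$ for all $n\geq 0$.

3) If $C$ is local and $a$ is not a unit then $T^n(p)\in [a]W(C)^{\times}$ for all $n\geq 1$.
\end{lemma}

{\it Proof}. Assertion 1 is clear. If $\eta=\xi h$ with $h=[h_0]+ph'$ then $\eta'=[a]h'+uh$. So (\ref{T}) gives $T(\eta)=-[a]\xi u^{-1}h'$, and assertion 2 follows by induction, using assertion 1. For assertion 3 note that $T(p)=-[a]u^{-1}$ and that $T$ sends units to units.
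\qed

\begin{lemma}
\label{valring}
Assume $C$ is a valuation ring of rank one and $a$ is a non-zero element of its maximal ideal. If $\eta\zeta\in \xi W(C)$ then one of the elements $\theta\in\{\eta,\zeta\}$ satisfies $T^n(\theta)\in [a]^nW(C)$ for all $n$.
\end{lemma}

{\it Proof}. Assume $\eta$ does not have this property and let $n\geq 1$ be the first index at which it fails. Write $T^{n-1}(\eta)=[a]^{n-1}h$ with $h=[h_0]+ph'$. Then $T(h)\not\in [a]W(C)$, so $a$ does not divide $h_0$. Hence $h_0\neq 0$ and $a/h_0$ lies in the maximal ideal of $C$. We get
$$T^n(\eta)=[a^{n-1}h_0]\,(1-[a/h_0]u^{-1}h'),$$
where the last factor is a unit. So $\eta$ is congruent mod $\xi$ to a unit times $[b]$, for some $b\neq 0$.

If $\zeta$ does not have the property either, we conclude that $[d]\in \xi W(C)$ for some $d\neq 0$. But $T([d])=[d]$, so Lemma \ref{division} shows that $d$ is divisible by all powers of $a$. This is impossible in rank one.
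\qed

\bigskip

To pass from valuation rings to test domains we use Izumi's theorem, in the form due to Rees \cite{Rees}; cf. also \cite{HS}. It says the following. Let $A$ be a complete Noetherian local domain which is not a field. Then there exist a discrete valuation $w$ of its fraction field, non-negative on $A$ and positive on $\fm_A$, and a constant $c>0$, such that for every $n$, each $f\in A$ with $w(f)\geq cn$ is integral over $\fm_A^n$. Apply this to high powers of $f$. We find that for any local homomorphism $\varphi:A\ra k[[\epsilon]]$ we have
\begin{equation}
\label{izumi}
\ord \varphi(f)\geq w(f)/c.
\end{equation}
Both sides are homogeneous, so (\ref{izumi}) holds for all $f\in A_{\perf}$.

\begin{proposition}
\label{dichotomy}
Let $A$ be a test domain and $C=A_{\perf}$. Assume $a$ is a non-zero element of the maximal ideal of $C$, and let $\eta\zeta\in \xi W(C)$. Then one of the elements $\theta\in \{\eta,\zeta\}$ has the following property: there is no local homomorphism $\varphi:A\ra k[[\epsilon]]$ with $\varphi(a)\neq 0$ and $\varphi(\theta)=p$.
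\end{proposition}

{\it Proof}. Apply Lemma \ref{valring} to the perfection of the valuation ring of $w$. We get $\theta\in\{\eta,\zeta\}$ such that every digit $f$ of $T^n(\theta)$ satisfies $w(f)\geq nw(a)$. These digits belong to $A_{\perf}$. Assume there is a $\varphi$ as in the statement. By (\ref{izumi}) all digits of $\varphi(T^n(\theta))=T^n(p)$ have order at least $nw(a)/c$. On the other hand, by assertion 3 in Lemma \ref{division}, the digit of index $0$ of $T^n(p)$ has order $\ord \varphi(a)$ for all $n\geq 1$. For large $n$ this is a contradiction.
\qed

\section{Arcs through a singular point}
\label{secsing}

We keep the assumption that $k$ is algebraically closed. Call a tangent vector of a formal neighborhood {\it integrable} if it lifts from $k[\epsilon]/(\epsilon^2)$ to $k[[\epsilon]]$.

\begin{theorem}
\label{literal}
Let $\gamma\in X(R)$ be a non-degenerate arc.

1) If $X$ is smooth over $R$ at the closed point of $\gamma$ then $\gamma$ has a finite dimensional model, with $Y$ a point.

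2) Otherwise the tangent space of $\cL X$ at $\gamma$ has a subspace of infinite dimension containing no non-zero integrable vector, and $\gamma$ has no finite dimensional model.
\end{theorem}

{\it Proof}. If $A$ is an Artin test ring then $W(\fm_A)$ is nilpotent. So, in the situation of assertion 1, \'{e}tale coordinates identify $\widehat{\cL X}_{\gamma}$ with the formal neighborhood of an arc of an affine space. The latter is $\bD^{\infty}$ or a point.

To prove assertion 2 embed $X$ into $\bA^N_R$ so that $\gamma$ is the origin. By the theory of elementary divisors we may choose the coordinates $x_j$ and the equations $f_j$ of $X$ such that the linear part of $f_j$ is $p^{c_j}x_j$ for $j\leq e$ and is $0$ for $j>e$. Since $\gamma$ is non-degenerate and $X$ is not smooth at its closed point, the module $\gamma^*\Omega_{X/R}$ has non-zero torsion \cite[\S 3.3, Lemma 1]{BLR}. So we may assume that $e\geq 1$ and $c:=c_1\geq 1$.

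By (\ref{witt}) the ideal $W(k\epsilon)$ of $W(k[\epsilon]/(\epsilon^2))$ has square zero and is killed by $p$. Hence $(z,0,...,0)$ is a tangent vector for every $z\in W(k\epsilon)$. Those with $z_0=...=z_c=0$ form a subspace $E$ of infinite dimension. Assume a vector in $E$ lifts to a point $x\in \widehat{\cL X}_{\gamma}(k[[\epsilon]])$. The equation $f_1(x)=0$ and Lemma \ref{growth} give $p^cx_1\in J$. By the same lemma the coordinates of $x_1$ of index $n>c$ vanish mod $\epsilon^2$. So the vector is $0$.

In $\widehat{Y}_y\times \bD^{\infty}$ all vectors tangent to $\bD^{\infty}$ are integrable, and they form a subspace of finite codimension. An isomorphism (\ref{model}) would be linear on tangent spaces and would preserve integrability. So $E$ would contain a non-zero integrable vector, a contradiction.
\qed

\section{Arcs of the quadric cone}
\label{seccone}

Again $k$ is algebraically closed. The aim of this section is the following:

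\begin{theorem}
\label{cone}
Let $X$ be the $R$-scheme of matrices of rank at most one with $r\geq 2$ rows and $r'\geq 2$ columns. Let $\gamma$ be the matrix whose entries are $p$ in the upper left $2\times 2$ block and $0$ elsewhere. Then $\gamma$ is a non-degenerate arc which has no topological model.
\end{theorem}

We start by isolating a property shared by all arcs that have a topological model. Let $\cZ$ be a functor on test domains. A {\it point} of $\cZ$ is an element $\alpha\in \cZ(A)$ for some test domain $A$. We say that $\alpha$ {\it specializes} to $\beta\in \cZ(B)$ if there exist a finite extension of domains $B\subset B'$ and a local homomorphism $A\ra B'$ such that $\alpha$ and $\beta$ have the same image in $\cZ(B')$.

This relation is transitive. Indeed, given a finite extension $B\subset B'$ and a local homomorphism $B\ra D$ of test domains, lying over shows that some quotient of $B'\otimes_B D$ is a domain which is a finite extension of $D$. Call two points {\it equivalent} if each specializes to the other. For instance any point is equivalent to its image over a finite extension.

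\begin{definition}
We say $\cZ$ has {\it property} (N) if the following holds. Let $S$ be a test domain of dimension $2$, let $\sigma\in \cZ(S)$, and let $(P_n)$ be an infinite family of distinct primes of $S$ of height one. For each $n$ let $\tau_n$ be a point that specializes to the image of $\sigma$ in $\cZ(S/P_n)$. Then there exist an index $n$ and a point $\alpha$ that specializes to both $\sigma$ and $\tau_n$.
\end{definition}

\begin{lemma}
\label{N}
\

1) If $Y$ is of finite type over $k$ then $\widehat{Y}_y\times \bD^{\infty}$ has property {\rm (N)}.

2) If $\Phi:\cZ\ra \cZ'$ is a universal homeomorphism then $\cZ$ has property {\rm (N)} if and only if $\cZ'$ does.

3) A retract of a functor with property {\rm (N)} has property {\rm (N)}.
\end{lemma}

{\it Proof}. We begin with assertion 1. A point of $\widehat{Y}_y\times \bD^{\infty}$ over $A$ consists of a local homomorphism $\widehat{\cO}_{Y,y}\ra A$ and a sequence in $\fm_A$. The homomorphism kills a minimal prime of $\widehat{\cO}_{Y,y}$, and there are only finitely many of these. So infinitely many of the $\tau_n$ kill the same minimal prime $\fq$. For these $n$ we have $\sigma(\fq)\subset P_n$. A non-zero element of $S$ lies in only finitely many primes of height one, hence $\sigma(\fq)=0$.

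Fix one such $\tau_n$ and let $S'$ be the ring over which it is defined. Write $S$ and $S'$ as quotients of $k[[u]]$ and $k[[v]]$, where $u,v$ are finite tuples of variables. Lift the sequences belonging to $\sigma$ and $\tau_n$ to sequences $(z_j)$ and $(z'_j)$ in the maximal ideals of $k[[u]]$ and $k[[v]]$. Consider the test domain
$$A=(\widehat{\cO}_{Y,y}/\fq)[[u,v]]$$
and the point $\alpha$ given by the natural map $\widehat{\cO}_{Y,y}\ra A$ and the sequence $(z_j+z'_j)$. Then $\alpha$ specializes to $\sigma$ via a map sending $v$ to $0$, and to $\tau_n$ via a map sending $u$ to $0$.

Let us prove assertion 2. Since $\Phi$ is injective, $\alpha$ specializes to $\beta$ if and only if $\Phi(\alpha)$ specializes to $\Phi(\beta)$. Also every point of $\cZ'$ is equivalent to a point in the image of $\Phi$. So (N) passes from $\cZ'$ to $\cZ$. Conversely, let $\sigma,P_n,\tau_n$ be given for $\cZ'$. Replace $S$ by a finite extension over which $\sigma$ lifts to $\cZ$, replace each $P_n$ by a prime above it, and replace each $\tau_n$ by an equivalent point in the image of $\Phi$. The new primes are again distinct and of height one, and all the points involved have been replaced by equivalent ones. So (N) passes from $\cZ$ to $\cZ'$.

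Assertion 3 holds because morphisms of functors preserve specialization.
\qed

\bigskip

We continue by constructing deformations of $p$ that generate the same ideal. For $s\in \fm_A$ consider Fontaine's cyclotomic element
$$q(s)=1+[1+s]+[1+s]^2+...+[1+s]^{p-1}\in W(A).$$

\begin{lemma}
\label{cyclo}
\

1) $q(s)\equiv p$ mod $W(\fm_A)$, $q(0)=p$, and the coordinate of index $0$ of $q(s)$ is $s^{p-1}$.

2) For each $n\geq 1$ prime to $p$ there is $e_n\in W(k[[s]])$, with $e_n\equiv 1$ mod $W(sk[[s]])$, such that
$$q((1+s)^n-1)=e_n\,q(s).$$
\end{lemma}

{\it Proof}. Assertion 1 is clear. Let $g(z)=1+z+...+z^{p-1}$. For $n$ prime to $p$ the quotient $g(z^n)/g(z)$ is a polynomial in $\bZ[z]$ which takes the value $1$ at $z=1$. Let $e_n$ be its value at $[1+s]$.
\qed

\bigskip

{\it Proof of Theorem \ref{cone}}. A non-zero matrix of rank one is a smooth point of $X_K$, so $\gamma$ is non-degenerate. By Lemma \ref{N} it is enough to show that $\widehat{\cL X}_{\gamma}\times \bD^{\infty}$ does not have property (N). The formal neighborhood for $r=r'=2$ is a retract of this functor. So we may assume that $X$ is the cone $x_1x_2=x_3x_4$ and $\gamma=(p,p,p,p)$, and we need to show that $\widehat{\cL X}_{\gamma}$ does not have property (N).

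Let $S=k[[s,t]]$. For $n\geq 1$ prime to $p$ consider the distinct primes
$$P_n=(t+1-(1+s)^n)\subset S.$$
Define points of $\widehat{\cL X}_{\gamma}(S)$ by
$$\begin{array}{rcl}
\sigma & = & (q(s),\ q(t),\ q(t),\ q(s)),\\
\tau_n & = & (q(s),\ e_nq(t),\ e_nq(s),\ q(t)).
\end{array}$$
By Lemma \ref{cyclo} the image of $\sigma$ over $S/P_n=k[[s]]$ is
$$(q(s),\ e_nq(s),\ e_nq(s),\ q(s)).$$
This is also the image of $\tau_n$ under $t\mapsto s$. So the data $\sigma,P_n,\tau_n$ are as in property (N).

Assume a point $\alpha=(x_1,x_2,x_3,x_4)$ over a test domain $A$ specializes to both $\sigma$ and $\tau_n$. Then it specializes to their images under $t\mapsto 0$, which are points over $k[[s]]$. The normalization of a domain finite over $k[[s]]$ is isomorphic to $k[[\epsilon]]$. So we get local homomorphisms $\varphi,\psi:A\ra k[[\epsilon]]$ and non-zero elements $s',s''\in \epsilon k[[\epsilon]]$ such that
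\begin{equation}
\label{two}
\varphi(x_1)=q(s'),\ \ \varphi(x_3)=p,\ \ \ \ \psi(x_1)=q(s''),\ \ \psi(x_4)=p.
\end{equation}
Since $x_1\equiv p$ mod $W(\fm_A)$, we can write $x_1=[a]+pu$ in $W(A_{\perf})$ with $a\in \fm_A$ and $u$ a unit. By Lemma \ref{cyclo} both $\varphi(a)$ and $\psi(a)$ are non-zero. Finally $x_3x_4=x_1x_2$ is divisible by $x_1$. So (\ref{two}) contradicts Proposition \ref{dichotomy}, applied to $\xi=x_1$, $\eta=x_3$, $\zeta=x_4$.
\qed

\begin{remark}
The theorem also holds if all formal neighborhoods are replaced by the larger functors $A\mapsto \widehat{Z}_z(A_{\perf})$, in which the coordinates may have unbounded $p$-power denominators. Indeed the last proof takes place in $W(A_{\perf})$. The proof of assertion 1 in Lemma \ref{N} also applies, because a point of $Y$ over $A_{\perf}$ is defined over some $A^{1/p^m}$, and the sequences lift to $k[[u]]_{\perf}$ and $k[[v]]_{\perf}$.
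\end{remark}

\begin{remark}
The two branches of $\widehat{\cL X}_{\gamma}$ correspond to the conditions $x_1|x_4$ and $x_1|x_3$. The family $\sigma$ lies on the first branch and meets the second along all the curves $P_n$. In equal characteristic this has no analogue, since a deformation of the uniformizer has a zero, and the zero is a coordinate on the set of ideals generated by such deformations. It is through such coordinates, the coefficients of a Weierstrass polynomial, that the model in \cite{Dr1} is built.
\end{remark}

\section{Arcs of schemes with smooth generic fiber}
\label{secsmooth}

In this section $k$ is any perfect field. By a {\it Nisnevich neighborhood} of a point we mean an \'{e}tale neighborhood with trivial residue field extension.

\begin{theorem}
\label{smooth}
Assume $X_K$ is smooth over $K$.

1) Every point of $\cL X$ has an affine Nisnevich neighborhood $U$ such that $U\times \bA^{\infty}$ is isogenous to $Y\times \bA^{\infty}$ for some affine $k$-scheme $Y$ of finite type.

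2) If $k$ is algebraically closed then every arc has a topological model.
\end{theorem}

We will use two results from $K$-theory. The first is a case of \cite[Proposition 5.5]{AMM}. If $C$ is a perfect ring of characteristic $p$ then restriction of scalars identifies the non-connective $K$-theory of $C$ with that of $W(C)$ with supports on $p=0$. So there is an exact sequence, functorial in $C$,
\begin{equation}
\label{K}
K_0(W(C))\ra K_0(W(C)[1/p])\ra K_{-1}(C).
\end{equation}
The second is \cite[Theorem 3.7]{Dr2}: the group $K_{-1}$ of a henselian local ring is zero.

\begin{lemma}
\label{free}
Let $B$ be a $k$-algebra, $\fp$ a prime of $B$, and $P$ a finitely generated projective $W(B_{\perf})[1/p]$-module. Then $P$ becomes stably free after $\Spec B$ is replaced by an affine Nisnevich neighborhood of $\fp$.
\end{lemma}

{\it Proof}. As $\Spec B'$ runs through these neighborhoods, the limit of the rings $B'_{\perf}$ is the perfection of the henselization of $B_{\fp}$. This is a henselian local ring, and $K_{-1}$ commutes with filtered inductive limits. So we may assume that the class of $P$ maps to $0$ in $K_{-1}(B_{\perf})$. By (\ref{K}) it then comes from a difference of two projective $W(B_{\perf})$-modules. After inverting an element of $B$ outside $\fp$ these become free mod $p$, hence free. So the class of $P$ is a multiple of the class of the free module of rank one.
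\qed

\bigskip

Choose an embedding $X\subset \bA^N_R$ with ideal $I$, and let $f$ be a column vector whose entries $f_1,...,f_r$ generate $I$. Let $\partial f$ be the $r\times N$ Jacobian matrix. Let $\Sigma$ be a matrix of polynomials whose rows generate the module of relations among the $f_j$. In particular $\Sigma f=0$.

\begin{lemma}
\label{level}
Fix a point of $\cL X$. For a suitable choice of the embedding there exist integers $n>c\geq 0$ and $l\geq 0$, an affine scheme $U_n$ \'{e}tale over $\cL_nX$, and matrices $M,G,H,S$ over $\bW(\cO(U_n))$, with the following properties:

1) $U:=U_n\times_{\cL_nX}\cL X$ is a Nisnevich neighborhood of the given point.

2) If $\overline{x}\in X(W_n(\cO(U_n)))$ is the tautological point then
\begin{equation}
\label{cong}
GM+H\,\Sigma(\overline{x})\equiv p^c\cdot 1_r,\ \ \ \ M\,\partial f(\overline{x})\,S\equiv p^c\cdot 1_l\ \ \ \text{mod } p^{c+1}.
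\end{equation}
\end{lemma}

{\it Proof}. For an affine Nisnevich neighborhood $U$ of the point set $\Lambda=W(\cO(U)_{\perf})$, and let $x\in X(\Lambda)$ be the tautological point. Since $X_K$ is smooth, the module
$$P=(I/I^2)\otimes_{\cO(X)}\Lambda[1/p]$$
is projective and the differential $P\ra \Lambda[1/p]^N$ is split injective. By Lemma \ref{free} we may choose $U$ so that $P$ is stably free. Adding a new variable, together with the equation that sets it equal to $0$, adds a free summand of rank one to $P$. So we may assume that $P$ is free, say of rank $l$.

Now $P$ is the quotient of $\Lambda[1/p]^r$ by the span of the rows of $\Sigma(x)$, and the differential is induced by $\partial f(x)$. Let $M$ be an $l\times r$ matrix over $\Lambda$ whose rows give a basis of $P$. The rows of $M$ and of $\Sigma(x)$ span $\Lambda[1/p]^r$, and $M\,\partial f(x)$ has a right inverse over $\Lambda[1/p]$. Clearing denominators we find $c\geq 0$ and matrices $G,H,S$ over $\Lambda$ with
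$$GM+H\,\Sigma(x)=p^c\cdot 1_r,\ \ \ \ M\,\partial f(x)\,S=p^c\cdot 1_l.$$

For large $n$ the scheme $U$ descends to a compatible system of affine schemes $U_n$ \'{e}tale over $\cL_nX$, and
$$\Lambda/p^{c+1}=\varinjlim_n W_{c+1}(\cO(U_n)_{\perf}).$$
So the reductions mod $p^{c+1}$ of the four matrices, and the two identities between them, come from some $U_n$ with $n>c$. By Lemma \ref{bounded} these reductions lift to $\bW(\cO(U_n))$.
\qed

\bigskip

The argument below is the usual Newton iteration in a tubular neighborhood; cf. \cite{DL, Dr1} for its use with arcs in equal characteristic.

\bigskip

{\it Proof of Theorem \ref{smooth}}. Take the data from Lemma \ref{level}. Let $B$ be a $k$-algebra and set $\Lambda=\bW(B)$. A point $u\in U_n^{\flat}(B)$ determines matrices $M_u,G_u,H_u,S_u$ over $\Lambda$ and a point $\overline{x}_u\in X(\Lambda/p^n)$. We have
$$U^{\flat}(B)=\{(u,x);\ u\in U_n^{\flat}(B),\ x\in \Lambda^N,\ x\equiv \overline{x}_u \text{ mod } p^n,\ f(x)=0\}.$$
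Consider also the functor
$$\cT(B)=\{(u,z);\ u\in U_n^{\flat}(B),\ z\in \Lambda^N,\ z\equiv \overline{x}_u \text{ mod } p^n,\ M_uf(z)\equiv 0 \text{ mod } p^{n+c}\}.$$
The conditions defining $\cT$ involve only $u$ and the first $n+c$ coordinates of the entries of $z$. They express the vanishing of finitely many functions on the perfection of $U_n\times \bA^{(n+c)N}$. Suitable $p$-power powers of these functions define a closed subscheme $Y\subset U_n\times \bA^{(n+c)N}$. The remaining coordinates of $z$ are free, so
\begin{equation}
\label{tube}
\cT\simeq Y^{\flat}\times \bW^N.
\end{equation}

We make two observations about an arbitrary $z\in \Lambda^N$ with $z\equiv \overline{x}_u$ mod $p^n$. First,
\begin{equation}
\label{first}
f(z)=0\ \ \text{ if and only if }\ \ M_uf(z)=0.
\end{equation}
Indeed if $M_uf(z)=0$ then $(G_uM_u+H_u\Sigma(z))f(z)=0$. By (\ref{cong}) and Lemma \ref{bounded} the matrix in parentheses is $p^c$ times an invertible matrix, and $\Lambda$ has no $p$-torsion. Second, by Taylor's formula, by (\ref{cong}), and because $2n>n+c$, we have
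\begin{equation}
\label{second}
M_uf(z+p^nS_uy)=M_uf(z)+p^{n+c}(y+pQ(y))
\end{equation}
for all $y\in \Lambda^l$. Here $Q$ is a vector of polynomials over $\Lambda$, depending on $u$ and $z$.

By (\ref{second}), applied to $z=x$, we have a morphism of functors
$$U^{\flat}\times \bW^l\ra \cT,\ \ \ \ (u,x,y)\mapsto (u,\ x-p^nS_uy).$$
We claim that it is an isomorphism. Let $(u,z)\in \cT(B)$ and write $M_uf(z)=p^{n+c}b$. The preimages of $(u,z)$ correspond to the vectors $y\in \Lambda^l$ with $f(z+p^nS_uy)=0$. By (\ref{first}) and (\ref{second}) this condition is equivalent to
$$b+y+pQ(y)=0.$$
This system of $l$ equations in $l$ unknowns has exactly one solution mod $p$, and its Jacobian matrix is the identity mod $p$. Since $(\Lambda,p\Lambda)$ is henselian it has exactly one solution in $\Lambda^l$. The claim is proved.

Together with (\ref{tube}) we get $U^{\flat}\times \bW^l\simeq Y^{\flat}\times \bW^N$. Multiplying by one more copy of $\bW=(\bA^{\infty})^{\flat}$, and using $\bA^{\infty}\times \bA^{\infty}\simeq \bA^{\infty}$, we obtain assertion 1. Assertion 2 follows from the last paragraph of Section \ref{review}, because \'{e}tale maps induce isomorphisms of formal neighborhoods.
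\qed

\begin{remark}
Let $Z\subset \bA^N_K$ be a smooth closed subvariety. Its loop space is the functor $C\mapsto Z(W(C)[1/p])$ on perfect $k$-algebras \cite{Zhu}. It is the union of the perfections of the schemes $\cL X_m$, where $X_m$ is the closure of $p^mZ$ in $\bA^N_R$. So Theorem \ref{smooth} describes all the bounded parts of this loop space. The theorem also covers affine schemes $X$ with smooth generic fiber over a finite totally ramified extension $\cO$ of $R$. Indeed $B\mapsto X(W(B)\otimes_R\cO)$ is the arc scheme of the Weil restriction of $X$ to $R$.
\end{remark}

\section{The intersection cohomology function}

Assume $k$ is finite and fix a prime $\ell\neq p$. For $Y$ of finite type over $k$ we normalize the intersection complex $\IC_Y$ as in \cite{BNS}. So $\IC_Y$ is the direct sum of the intersection complexes of the irreducible components of $Y$, each shifted so as to be generically $\bQ_{\ell}$ in degree $0$. With this normalization $\IC_Y$ commutes with smooth pull back. For $y\in Y(k)$ we write $\IC_Y(y)$ for the trace of Frobenius on the stalk at $y$.

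Let $\gamma\in X(R)$. A {\it chart} at $\gamma$ consists of an affine Nisnevich neighborhood $(U,\widetilde{\gamma})$ of $\gamma$, an affine $k$-scheme $Y$ of finite type, and an isomorphism between the perfections of $U\times \bA^{\infty}$ and $Y\times \bA^{\infty}$. We denote by $y\in Y(k)$ the image of $(\widetilde{\gamma},0)$.

\begin{theorem}
\label{ic}
Assume $X_K$ is smooth. Then every $\gamma\in X(R)$ has a chart, and $\IC_Y(y)$ does not depend on the chart. The resulting function $X(R)\ra \bQ_{\ell}$ is locally constant for the $p$-adic topology.
\end{theorem}

{\it Proof}. Charts exist by Theorem \ref{smooth}. Perfection does not change the \'{e}tale site, so we omit it from the notation. If we pass to a smaller neighborhood than $U$ then $Y$ is replaced by a scheme \'{e}tale over some $Y\times \bA^m$, and $\IC_Y(y)$ does not change. So it is enough to compare two charts with the same $U$:
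$$Y\times \bA^{\infty}\simeq Z\simeq Y'\times \bA^{\infty},\ \ \ \ Z:=U\times \bA^{\infty}.$$
The irreducible components of $Y$, $Z$, $Y'$ correspond to each other, so we may assume that the three schemes are irreducible. After replacing $Y$ by some $Y\times \bA^m$ we may also assume that $Z\ra Y'$ factors through a morphism $h:Y\ra Y'$. Then $h(y)=y'$, and it is enough to prove that $h^*\IC_{Y'}\simeq \IC_Y$.

Recall from \cite{BBD} that $\IC_Y$ is characterized by two properties. It is $\bQ_{\ell}$ on a dense open set; and at each point $\eta$ of codimension $d>0$ its stalk lies in degrees $<d$ and its costalk lies in degrees $>d$. (The costalk is the cohomology of the strict localization with supports in the closed point.) The complex $h^*\IC_{Y'}$ has the first property because $h$ is surjective.

To check the second let $\zeta\in Z$ be the generic point of the fiber over $\eta$. The closure of $\zeta$ has a quasi-compact complement. So it is the preimage of the closure of a point $\eta'\in Y'\times \bA^{m'}$ for some $m'$, and $\zeta$ is also the generic point of the fiber over $\eta'$. The local rings at $\eta$, $\zeta$, $\eta'$ have the same dimension, so $\eta'$ has codimension $d$. Both projections from $Z$ are projective limits of affine space bundles. By smooth base change, pulling back along them changes neither the stalks nor the costalks at these points. Here we argue first with $\bZ/\ell^i$-coefficients, for an integral model of $\IC_{Y'}$, and then pass to the limit over $i$. Hence the stalk and costalk of $h^*\IC_{Y'}$ at $\eta$ are those of $\IC_{Y'\times \bA^{m'}}$ at $\eta'$. This gives the second property.

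Finally, $U$ comes from a scheme \'{e}tale over some $\cL_nX$, and the map $U\times\{0\}\ra Y$ involves only finitely many coordinates. So all arcs close enough to $\gamma$ lift to $U$ and have the same image $y$. This proves local constancy.
\qed

\end{document}
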